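\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}
\def\eps{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[Cube-full numbers in short intervals]{Cube-full numbers in short intervals
via the determinant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the interval $(x,x+x^{2/3+\theta}]$ contains the expected number of
cube-full integers, with a power saving in the error term, provided that
\[
(5-\sqrt5)/24=0.11516\ldots<\theta<1/3 .
\]
This had been known for $\theta>5/42=0.11904\ldots$. The proof rests on a bound for
the number of integral points close to a monomial curve. Auxiliary polynomials of
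large degree are used, and a repulsion principle controls those auxiliary curves
that contain many points.
\end{abstract}
\maketitle

\section{Introduction}
A natural number $n$ is \emph{cube-full} when $p^3\mid n$ for every prime $p$
dividing $n$. This paper concerns the shortest intervals in which such numbers can be
shown always to occur with their expected frequency. Each cube-full number has exactly
one representation
\begin{equation}\label{1.1}
n=a^3b^4c^5\quad\text{with $bc$ square-free}.
\end{equation}
Write $Q(x)$ for the number of cube-full numbers not exceeding $x$. Erd\H os and
Szekeres \cite{ES} showed that $Q(x)\sim \mathfrak C x^{1/3}$, where
\[
\mathfrak C=\sum_{b,c\ge1}\frac{\mu^2(bc)}{b^{4/3}c^{5/3}}
=\prod_p\bigl(1+p^{-4/3}+p^{-5/3}\bigr),
\]
and Bateman and Grosswald \cite{BG} found further terms in the asymptotic formula.
One therefore asks for the values of $\theta$ for which
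\begin{equation}\label{1.2}
Q(x+x^{2/3+\theta})-Q(x)\sim\tfrac13\mathfrak C x^\theta .
\end{equation}
In \S7 we obtain the following answer.

\begin{theorem}\label{theorem1.1}
Suppose that $(5-\sqrt5)/24<\theta<1/3$. Then there is a number
$\delta=\delta(\theta)>0$ for which
\[
Q(x+x^{2/3+\theta})-Q(x)=\tfrac13\mathfrak C x^\theta+O(x^{\theta-\delta}).
\]
\end{theorem}

Shiu \cite{Shiu} established \eqref{1.2} for $\theta>140/1123=0.12466\ldots$. This
exponent was lowered to $11/92=0.11956\ldots$ by Liu \cite{Liu1993}, to
$19/159=0.11949\ldots$ by Wu \cite{Wu}, and then to $5/42=0.11904\ldots$ by Liu
\cite{Liu2010}. The last is the smallest exponent that we have found in the
literature. Accounts of this problem and its relatives are given in \cite{Chan,FGT}.
Our exponent is $0.11516\ldots$, and it remains far from the expected truth.

\begin{conjecture}\label{conjecture1.2}
The relation \eqref{1.2} holds whenever $0<\theta<1/3$.
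\end{conjecture}

We do not prove this conjecture. The limit of our method is reached when the three
variables in \eqref{1.1} all have size $x^{1/12}$.

Theorem \ref{theorem1.1} is deduced by fixing the smallest variable in \eqref{1.1}
and applying the following estimate to the other two. Its proof occupies \S\S2--6.

\begin{theorem}\label{theorem1.3}
Let $r$ and $s$ be coprime natural numbers, and let $\eta>0$. Suppose that $X\ge2$,
$Z>0$, $A=X^\alpha$ and $B=X^\beta$, where $\eta\le\alpha,\beta\le1-\eta$. Then for
each $\eps>0$, the number of integral solutions of
\begin{equation}\label{1.3}
Z<a^rb^s\le Z(1+1/X),\qquad A\le a<2A,\qquad B\le b<2B,
\end{equation}
is $O_{r,s,\eta,\eps}(X^{\nu+\eps})$, where
\[
\nu=\max\Bigl\{\alpha\beta,\ \ \beta-\frac{(1-\alpha)^2}{\alpha},\ \
\alpha-\frac{(1-\beta)^2}{\beta}\Bigr\}.
\]
\end{theorem}

The argument begins by cutting the region \eqref{1.3} into about $X^{\alpha\beta}$
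pieces, in each of which the solutions lie on an algebraic curve of bounded degree.
This step, taken in \S3, follows established lines. It is the determinant method of
Bombieri and Pila \cite{BP}, in the approximate form developed by Heath-Brown
\cite{HB2012}. We phrase it in terms of lattices of small polynomials, as in the work
of Coppersmith \cite{Cop} and of Boneh, Durfee and Howgrave-Graham \cite{BDH}.
Brisebarre and Hanrot \cite{BH} use related constructions to search for integral
points close to a curve.

The difficulty is that an auxiliary curve may contain many solutions. In \S4 we sort
these solutions into residue classes modulo an auxiliary prime, following Heath-Brown
\cite{HB2002}, and show that there can be many of them only if the defining polynomial
is very small on the piece in question. Such a polynomial remains smaller than $1$ on
a much longer stretch, and it then excludes all other curves from that stretch. We
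find in \S5 that the length of the excluded stretch pays for the extra solutions,
unless the curve is the graph of a polynomial. This repulsion is in the spirit of the
major arcs of Huxley and Sargos \cite{HS}. The polynomial graphs are counted
directly in \S6.

\section{Windows and norms}
We fix $r$, $s$ and $\eta$, together with a number $\eps$ satisfying
$0<\eps<\eta^2/2$. Implicit constants may depend on these quantities unless we say
otherwise, and $X$ is taken to be large. By a \emph{solution} we mean an integral
solution of \eqref{1.3}. Put $\sigma=\alpha\beta$, and note that
\begin{equation}\label{2.1}
\sigma\ge\eta^2,\qquad \alpha-\sigma\ge\eta^2,\qquad \beta-\sigma\ge\eta^2 .
\end{equation}

When $Z\le X$, at most one value of $a^rb^s$ is available, and the divisor bound
gives Theorem \ref{theorem1.3}. We therefore suppose that $Z>X$. We may also suppose
that a solution exists, so that $A_0=(ZB^{-s})^{1/r}$ satisfies $A_0\asymp A$. Every
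solution can then be written as
\begin{equation}\label{2.2}
a=A_0zw^{-s},\qquad b=Bw^r,\qquad 1\le w\le2,\qquad 1\le z\le1+1/X.
\end{equation}
When $I\subseteq[1,2]$ is a closed interval of length $|I|>0$, we say that the
solution lies \emph{over} $I$ if $w\in I$. For $H\in\R[a,b]$, define
\[
H^*(w,z)=H(A_0zw^{-s},Bw^r)\quad\text{and}\quad
\|H\|_I=\max_{\substack{w\in I\\ 1\le z\le1+1/X}}|H^*(w,z)|.
\]
Thus, if $H$ has integral coefficients and $\|H\|_I<1$, then $H$ vanishes at every
solution over $I$. We write $|H|_I$ for the root mean square of $H^*$ over the same
rectangle, and $\mathrm{ht}(H)$ for the largest modulus of a coefficient of $H$.

\begin{lemma}\label{lemma2.1}
Let $G$ and $H$ be non-zero real polynomials of degree at most $D$. Then the
following hold, with constants depending also on $D$.
\begin{enumerate}
\item[(i)] One has $|H|_I\asymp\|H\|_I$ and $\|GH\|_I\asymp\|G\|_I\|H\|_I$.
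\item[(ii)] If $|I|\ge1/X$, then $\log\|H\|_I=\log\mathrm{ht}(H)+O(\log X)$.
\item[(iii)] If $H$ has integral coefficients, then $\|H\|_{[1,2]}\gg1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w^{sD}H^*(w,z)$ is a polynomial of bounded degree. Distinct terms
$c_{ij}a^ib^j$ of $H$ give rise to distinct terms of this polynomial, with
coefficients $c_{ij}A_0^iB^j$. Map the rectangle affinely onto the unit square.
Then (i) follows from the equivalence of norms in finite dimension and from
compactness. The same equivalence gives (ii), because this map and its inverse have
coefficients of size $X^{O(1)}$.

For (iii), select a power of $w$ whose coefficient in $H^*$ does not vanish
identically. Since $r$ and $s$ are coprime, this coefficient has the shape
$A_0^iB^jz^i\varphi(Zz^r)$, where $i,j\ge0$ and $\varphi$ is a non-zero integral
polynomial of bounded degree. It is $O(\|H\|_{[1,2]})$ for $1\le z\le1+1/X$. But
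$Zz^r$ then runs over an interval of length at least $Z/X>1$, and on such an interval
$\max|\varphi|\gg1$.
\end{proof}

We say that $H$ has \emph{at most $l$ sign changes} if, for each fixed
$z\in[1,1+1/X]$, the sequence of coefficients of the Laurent polynomial
$w\mapsto H^*(w,z)$ changes sign at most $l$ times. This property limits the rate at
which $\|H\|_I$ can grow with $I$.

\begin{lemma}\label{lemma2.2}
Suppose that $H$ has degree at most $D$ and at most $l$ sign changes. Then whenever
$I\subseteq I'\subseteq[1,2]$, one has
\[
\|H\|_{I'}\ll_D(|I'|/|I|)^l\,\|H\|_I .
\]
\end{lemma}

\begin{proof}
Fix $z$, and put $f(w)=w^{sD}H^*(w,z)$. The polynomials of degree at most $(r+s)D$
that have height $1$, and whose coefficients change sign at most $l$ times, form a
compact set. By Descartes' rule of signs, none of them has a zero of multiplicity
exceeding $l$ in $[1,2]$. Hence the Taylor coefficients $f_i$ of $f$ at any point of
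$[1,2]$ satisfy $\max_{i\le l}|f_i|\gg\max_i|f_i|$. Expand about an endpoint of $I$.
Since $|I'|\le1$, we find that
\begin{align*}
\max_{I'}|f|&\ll\max_i|f_i||I'|^i\ll\max_{i\le l}|f_i||I'|^i\\
&\le(|I'|/|I|)^l\max_i|f_i||I|^i\ll(|I'|/|I|)^l\max_I|f| .
\end{align*}
The lemma follows on taking the maximum over $z$.
\end{proof}

Finally, we divide $[1,2]$ into $\lceil X^{\sigma+\eps}\rceil$ closed intervals of
equal length. We call these \emph{windows}, and denote their length by $\ell$. It
follows from \eqref{2.1} that
\begin{equation}\label{2.3}
\ell\asymp X^{-\sigma-\eps},\qquad A\ell\ge1,\qquad B\ell\ge1,\qquad X\ell\ge X^\eta .
\end{equation}

\section{The auxiliary polynomial}
Give the monomial $a^ib^j$ the \emph{weight} $i\alpha+j\beta$. The weight of a
non-zero polynomial is the largest weight of a monomial occurring in it, and it is
additive on products. Let $V(L)$ be the lattice of integral polynomials of weight at
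most $L$, and let $N(L)$ be its rank.

When $\lambda,\lambda'\in[\eta^2,1]$ and $L\ge1$, one has
\begin{equation}\label{3.1}
\begin{split}
\sum_{\substack{i,j\ge0\\ i\lambda+j\lambda'\le L}}1
&=\frac{L^2}{2\lambda\lambda'}+O(L),\\
\sum_{\substack{i,j\ge0\\ i\lambda+j\lambda'\le L}}(i\lambda+j\lambda')
&=\frac{L^3}{3\lambda\lambda'}+O(L^2).
\end{split}
\end{equation}
In particular $N(L)=L^2/(2\sigma)+O(L)$. Once a window $I$ has been chosen, we
measure covolumes with respect to the Euclidean norm $|\cdot|_I$.

\begin{lemma}\label{lemma3.1}
There is a number $L_0=L_0(\eta,\eps)$ with the following property. Whenever $I$ is a
window and $L_0\le L\le L_1$, one has $\covol V(L)\ll_{L_1}X^{-1}$.
\end{lemma}

\begin{proof}
Write $N=N(L)$, and let $M_1,\dots,M_N$ be the monomials of weight at most $L$. The
square of the covolume is their Gram determinant. This equals $1/N!$ times the mean
value of $\Delta^2$, where
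\[
\Delta=\det\bigl(M_g^*(w_h,z_h)\bigr)_{1\le g,h\le N},
\]
and the points $(w_h,z_h)$ range independently over $I\times[1,1+1/X]$. It therefore
suffices to bound $\Delta$.

Remove the factor $A_0^iB^j$ from the row belonging to $a^ib^j$. By \eqref{3.1}, the
product of these factors is $\ll_{L_1}X^{L^3/(3\sigma)+O(L^2)}$. Let $W$ be the sum
of the $N$ smallest values, counted with multiplicity, of $(\sigma+\eps)l+m$ with
$l,m\ge0$. Choose $w_0\in I$, and replace each of the remaining functions
$z^iw^{rj-si}$ by its Taylor polynomial at $(w_0,1)$, of order so large that the
error is $O(X^{-W})$. By the Cauchy--Binet formula, the resulting determinant is a
bounded linear combination of determinants
\[
\det\bigl((w_h-w_0)^{l_g}(z_h-1)^{m_g}\bigr)_{1\le g,h\le N}
\]
in which the pairs $(l_g,m_g)$ are distinct. Each of these is $O_{L_1}(X^{-W})$.

Put $\kappa=(1+\eps/\sigma)^{1/2}$. If $C$ is a large enough constant and $L$ is
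large, then \eqref{3.1} shows that at most $N$ pairs satisfy
$(\sigma+\eps)l+m\le\kappa L-C$. Hence $W\ge\kappa L^3/(3\sigma)-O(L^2)$, and
\[
\Delta\ll_{L_1}X^{-(\kappa-1)L^3/(3\sigma)+O(L^2)} .
\]
Since $\kappa\ge(1+\eps)^{1/2}$, the exponent is at most $-1$ when $L$ is large in
terms of $\eta$ and $\eps$.
\end{proof}

\begin{lemma}\label{lemma3.2}
For each window $I$ there is a primitive polynomial $G_I\in\Z[a,b]$, irreducible over
$\Q$, of weight at most $L_0$ and height $X^{O(1)}$, with the following property. If
$n(I)$ denotes the number of solutions over $I$ at which $G_I$ vanishes, then the
total number of solutions over $I$ is $O(n(I))$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma3.1}, Minkowski's theorem and Lemma \ref{lemma2.1}(i) give a non-zero
$H\in V(L_0)$ with $\|H\|_I<1$. This polynomial is not constant, and it vanishes at
every solution over $I$. It has $O(1)$ primitive irreducible factors, and we take
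$G_I$ to be one that vanishes at the largest number of these solutions. The bound for
its height follows from Lemma \ref{lemma2.1}(i) and (ii).
\end{proof}

We normalise signs so that two of the polynomials $G_I$ are either equal or coprime.
Call the window $I$ \emph{rich} when $n(I)>X^{3\eps}$. The remaining windows satisfy
\begin{equation}\label{3.2}
\sum_{I\text{ not rich}}n(I)\ll X^{\sigma+4\eps}.
\end{equation}
Since $A,B\le X$, there are $O(1)$ solutions with any given value of $a$ or of $b$.
The polynomial attached to a rich window therefore involves both variables. When such
a polynomial $G$ has weight $T$, we put
\[
\omega(G)=T^2/\sigma .
\]
Then $T\ge\max\{\alpha,\beta\}$, and so $1\le\omega(G)\ll1$.

\section{The congruence step}
We show next that a rich window forces its polynomial to be small.

\begin{lemma}\label{lemma4.1}
Let $I$ be a rich window, and write $G=G_I$ and $\omega=\omega(G)$. Then
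\[
\|G\|_I\ll\bigl(X^\eps/n(I)\bigr)^{\omega}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the weight of $G$, and put $\rho=\|G\|_I$. By Lemma \ref{lemma2.1}(ii) we
have $\log\rho=O(\log X)$. Define
\[
Y=X^\eps(1+\rho^{-1/\omega}).
\]
It suffices to prove that $n(I)\ll Y$, since $n(I)>X^{3\eps}$.

By B\'ezout's theorem, the gradient of $G$ vanishes at $O(1)$ points of the curve
$G=0$. At any other solution on this curve, it is a non-zero integral vector of size
$X^{O(1)}$, and so is divisible by $O(1)$ primes exceeding $Y$. Hence there is a set
of $O(1)$ primes $p$, with $Y<p\ll Y$, such that each of these other solutions is a
non-singular point of the curve modulo one of them. Since $G$ is primitive, the curve
has $O(p)$ points modulo $p$. It is therefore enough to show that a non-singular point
modulo such a prime $p$ is the reduction of $O(1)$ of the solutions counted by $n(I)$.
Let $\mathcal P$ be the set of these solutions that have one given non-singular
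reduction.

Let $K$ be a large integer, to be chosen later, with $K\eta\ge L_0$. For
$0\le k\le K$, write $V_k=V(kT)$ and $N_k=N(kT)$, and for $k\ge1$ put
$n_k=N_k-N_{k-1}$. Suppose that $\mathcal P$ has more than $(KL_0/\eta)^2$ elements.
We shall derive a contradiction.

By Gauss's lemma and the additivity of weights, the multiples of $G$ in $V_k$ form
the primitive sublattice $GV_{k-1}$. Thus $V_k/GV_{k-1}$ is a lattice of rank $n_k$.
Give it the quotient norm, so that
\begin{equation}\label{4.1}
\covol V_k=\covol(GV_{k-1})\,\covol(V_k/GV_{k-1}).
\end{equation}
By Lemma \ref{lemma2.1}(i), multiplication by $G$ scales every norm by a factor
$\asymp_K\rho$. Hence
\begin{equation}\label{4.2}
\covol(GV_{k-1})\gg_K\rho^{N_{k-1}}\covol V_{k-1}.
\end{equation}

In order to bound the last factor in \eqref{4.1} from below, choose polynomials
$H_1,\dots,H_{n_k}\in V_k$ representing a basis of the quotient. By B\'ezout's
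theorem, a polynomial of $V_k$ that vanishes on $\mathcal P$ is divisible by $G$. We
can therefore find points $P_h=(a_h,b_h)\in\mathcal P$ $(1\le h\le n_k)$ for which
the integer
\[
\Delta_k=\det\bigl(H_g(P_h)\bigr)_{1\le g,h\le n_k}
\]
is non-zero. Evaluation at $P_h$ is a linear functional of norm $O_K(1)$ that vanishes
on $GV_{k-1}$. Consequently $\Delta_k\ll_K\covol(V_k/GV_{k-1})$.

On the other hand, suppose that $p\nmid(\partial G/\partial a)(P_1)$; the other case is
the same. The implicit function theorem gives a power series $\varphi\in\Z_p[[t]]$
with $a_h=\varphi(b_h-b_1)$ for every $h$. Each $H_g(P_h)$ is then the value at
$b_h-b_1\in p\Z$ of a power series over $\Z_p$ that depends only on $g$. On expanding
the determinant, we see that $\Delta_k$ is divisible by $p^{0+1+\dots+(n_k-1)}$. Thus
\begin{equation}\label{4.3}
\covol(V_k/GV_{k-1})\gg_Kp^{n_k(n_k-1)/2}.
\end{equation}

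Now combine \eqref{4.1}, \eqref{4.2} and \eqref{4.3} for $1\le k\le K$. We have
$\covol V_0=1$, and Lemma \ref{lemma3.1} gives $\covol V_K\ll_K1$. It follows that
\begin{equation}\label{4.4}
\Bigl(\sum_{k=1}^KN_{k-1}\Bigr)\log\rho
+\Bigl(\sum_{k=1}^K\tfrac12n_k(n_k-1)\Bigr)\log p\le O_K(1).
\end{equation}
By \eqref{3.1} we have $N_k=\frac12\omega k^2+O(k+1)$, and so
\[
\sum_{k=1}^KN_{k-1}=\tfrac16\omega K^3+O(K^2),\qquad
\sum_{k=1}^Kkn_k=KN_K-\sum_{k=1}^KN_{k-1}=\tfrac13\omega K^3+O(K^2).
\]
Cauchy's inequality yields $\sum n_k^2\ge\frac13\omega^2K^3-O(K^2)$, whilst
$\sum n_k=O(K^2)$. Both $\log\rho$ and $\log p$ are $O(\log X)$, with constants
independent of $K$. Hence \eqref{4.4} implies that
\[
\log p+\omega^{-1}\log\rho\le O(K^{-1}\log X)+O_K(1).
\]
If $K$ is a sufficiently large constant and $X$ is large, the right hand side is less
than $\eps\log X$. This contradicts the inequality $p>Y$, and so
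$\mathcal P$ has $O(1)$ elements.
\end{proof}

\section{The repulsion principle}
Lemmata \ref{lemma2.2} and \ref{lemma4.1} fit together when the number of sign
changes of $G$ does not exceed $\omega(G)$. We call a rich window $I$ \emph{regular}
when $G_I$ has at most $\omega(G_I)$ sign changes. Our first task is to identify the
exceptions.

\begin{lemma}\label{lemma5.1}
Let $I$ be a rich window that is not regular. Then $\pm G_I$ has one of the shapes
$qa-P(b)$ and $qb-P(a)$, where $q$ is a natural number and $P$ is a non-constant
integral polynomial.
\end{lemma}

\begin{proof}
Write $G=G_I$, let $T$ be its weight, and put $\omega=\omega(G)$. Suppose first that
$G$ has degree $1$ in $a$, say $G=h(b)a-g(b)$. The polynomials $g$ and $h$ are coprime
over $\Q$. At a solution on the curve, $h(b)$ divides $g(b)$, and so it divides a
fixed non-zero integer of size $X^{O(1)}$, namely the resultant of $g$ and $h$ when
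$h$ is not constant. In that case the divisor bound gives $n(I)\ll X^\eps$, which is
impossible. Thus $h$ is constant, and $G$ has the first of the two shapes. Likewise,
it has the second when its degree in $b$ is $1$.

Suppose now that $G$ has degree at least $2$ in each variable. Then
$T\ge2\max\{\alpha,\beta\}$ and $\omega\ge4$. We show that $I$ is regular.

Consider the case in which the total degree of $G$ is at least $3$. Let $\Pi$ be the
convex hull of the exponents $(i,j)$ of weight at most $T$. Its area is at most
$\omega/2$. It contains $(0,0)$, $(2,0)$, $(0,2)$ and a point with $i+j\ge3$, and so
$(1,1)$ lies in its interior. By Pick's theorem, the number of lattice points in $\Pi$
is at most $2\,\mathrm{area}(\Pi)+1\le\omega+1$. Hence $G$ has at most $\omega+1$
terms, and at most $\omega$ sign changes.

It remains to consider a quadratic polynomial
$G=c_1a^2+c_2ab+c_3b^2+\cdots$ with $c_1c_3\ne0$. Put $d=c_2^2-4c_1c_3$, and suppose
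that $d\ne0$. Completing squares transforms the equation $G=0$ injectively into an
equation $u^2-dv^2=m$, in which $d$, $m$, $u$ and $v$ are integers of size
$X^{O(1)}$. When $m\ne0$, this has $O(X^\eps)$ solutions by a classical estimate (see
\cite[Lemma 3.5]{VW}). When $m=0$, the irreducibility of $G$ shows that $d$ is not a
square, and there is only one solution. Neither is possible for a rich window, and
therefore $d=0$ and $c_1c_3>0$. Now $G^*$ has at most six terms, and its lowest and
highest powers of $w$ arise from $c_1a^2$ and $c_3b^2$ alone. The number of sign
changes is thus even, and hence at most $4\le\omega$.
\end{proof}

\begin{lemma}\label{lemma5.2}
One has
\[
\sum_{I\text{ regular}}n(I)\ll X^{\sigma+4\eps}.
\]
\end{lemma}

\begin{proof}
Fix $U\ge X^{3\eps}$, and consider only the regular windows with $U<n(I)\le2U$. For a
polynomial $G$, let $m(G)$ be the number of these windows with $G_I=G$. Fix $m\ge1$,
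and let $\mathcal G$ be the set of polynomials with $m\le m(G)<2m$. Since $O(\log X)$
values of each of $U$ and $m$ suffice, it is enough to prove that
\begin{equation}\label{5.1}
Um\,\mathrm{card}(\mathcal G)\ll X^{2\eps}/\ell .
\end{equation}

Let $G\in\mathcal G$ have degree $D$, and write $\omega=\omega(G)$. The function
\[
\Phi(w)=w^{2sD}X\int_1^{1+1/X}G^*(w,z)^2\,dz
\]
is a polynomial of bounded degree, and is comparable with $\max_z|G^*(w,z)|^2$ for
$w\in[1,2]$. By Lemma \ref{lemma4.1}, all $m(G)$ windows belonging to $G$ lie in the
set on which $\Phi(w)\le C(X^\eps/U)^{2\omega}$, for a suitable constant $C$. This set
is a union of $O(1)$ intervals. One of them, say $J\subseteq[1,2]$, therefore contains
$\gg m$ of these windows. Thus
\[
|J|\gg m\ell\quad\text{and}\quad\|G\|_J\ll(X^\eps/U)^\omega .
\]
Select one such window $I(G)\subseteq J$.

Put $M=UX^{-2\eps}$, so that $M\ge X^\eps$. Let $J'$ be the union of $J$ and the set of
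points of $[1,2]$ lying within a distance $Mm\ell$ of $I(G)$. Then $J'$ is an interval
with $|J'|\ll M|J|$. Since $G$ has at most $\omega$ sign changes, Lemma \ref{lemma2.2}
gives
\begin{equation}\label{5.2}
\|G\|_{J'}\ll M^\omega(X^\eps/U)^\omega\le X^{-\eps}.
\end{equation}

Two consequences follow. First, Lemma \ref{lemma2.1}(iii) shows that $J'\ne[1,2]$, so
that $Mm\ell<1$. Second, the polynomial $G$ vanishes at every solution over $J'$. If
$G'\in\mathcal G$ and $I(G')\subseteq J'$, then $G$ and $G'$ have more than $U$ common
zeros, and B\'ezout's theorem forces $G'=G$. The windows $I(G)$ $(G\in\mathcal G)$ are
consequently separated by distances $\gg Mm\ell$. Hence
$\mathrm{card}(\mathcal G)\ll(Mm\ell)^{-1}$, and this is \eqref{5.1}.
\end{proof}

\section{Polynomial graphs}
For the remaining windows we use the fact that the leading coefficient of the graph
is a rational number of small height, which all but determines the window.

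\begin{lemma}\label{lemma6.1}
The sum of $n(I)$ over the rich windows with $\pm G_I=qa-P(b)$ is
$O(X^{\nu_1+C\eps})$, where $C$ depends only on $\eta$, and
\[
\nu_1=\max\{\sigma,\ \beta-(1-\alpha)^2/\alpha\}.
\]
The same bound, with $\alpha$ and $\beta$ interchanged, holds for the rich windows
with $\pm G_I=qb-P(a)$.
\end{lemma}

\begin{proof}
Fix $U\ge X^{3\eps}$ and an integer $e$ with $1\le e\le L_0/\eta$. Consider the
windows of the first kind in which $U<n(I)\le2U$ and $P$ has degree $e$. Let
$P_e\ne0$ be the leading coefficient of $P$, and put $\rho=X^\eps/U$. Then
$\rho\le X^{-2\eps}$, and Lemma \ref{lemma4.1} gives $\|G_I\|_I\ll\rho$.

Comparing the values of $G_I^*$ at $z=1$ and $z=1+1/X$, we find that
\begin{equation}\label{6.1}
qA\ll\rho X .
\end{equation}
Next put $f(b)=Z^{1/r}b^{-s/r}$, so that $|f^{(j)}(b)|\asymp AB^{-j}$ for
$B\le b\le2^rB$ and $0\le j\le e+1$. Taking $z=1$, we have $qf(b)-P(b)\ll\rho$
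throughout the interval $\{Bw^r:w\in I\}$, which has length $\asymp B\ell$. Form
finite differences of orders $e+1$ and $e$ on this interval, and apply the mean value
theorem. The first gives
\begin{equation}\label{6.2}
qA\ell^{e+1}\ll\rho .
\end{equation}
The second gives a point $\xi$ of the interval with
\begin{equation}\label{6.3}
qf^{(e)}(\xi)-e!\,P_e\ll\rho(B\ell)^{-e}.
\end{equation}

By \eqref{2.3}, the right hand side of \eqref{6.3} is $O(X^{-2\eps})$. Therefore
\[
1\le|P_e|\ll qAB^{-e}.
\]
In view of \eqref{6.1}, this shows that $e\le2/\eta$. It also leaves $O(qAB^{-e})$
possibilities for $P_e$ once $q$ is given. When $q$ and $P_e$ are both given, the
relation \eqref{6.3} confines $\xi$ to an interval of length
$O(B\rho/(qA\ell^e))$. By \eqref{6.2}, this allows
$O(\rho/(qA\ell^{e+1}))$ windows. Each value of $q$ thus accounts for
$O(\rho B^{-e}\ell^{-e-1})$ windows. Moreover, it follows from \eqref{6.1} and
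\eqref{6.2} that $q\ll A^{-1}\min\{\ell^{-e-1},X\}$. The sum of $n(I)$ over the windows
under consideration is consequently
\[
\ll U\rho\,A^{-1}B^{-e}\ell^{-e-1}\min\{\ell^{-e-1},X\}
\ll X^{\min\{E_1,E_2\}+O_\eta(\eps)},
\]
where
\[
E_1=2\sigma-\alpha+(2\alpha-1)e\beta\quad\text{and}\quad
E_2=\sigma+(1-\alpha)(1-e\beta).
\]

When $\alpha\le\frac12$, we have $E_1\le2\sigma-\alpha\le\sigma$. When
$\alpha>\frac12$, we eliminate $e$ by taking a convex combination, and obtain
\[
\min\{E_1,E_2\}\le\frac{1-\alpha}{\alpha}E_1+\frac{2\alpha-1}{\alpha}E_2
=\beta-\frac{(1-\alpha)^2}{\alpha}.
\]
Summing over $e$ and over $O(\log X)$ values of $U$ gives the first assertion.

For the second, we use the function $b=Z^{1/s}a^{-r/s}$ in place of $f$, noting that
$a$ runs over an interval of length $\asymp A\ell$ when $z=1$ and $w\in I$. Only the
analogue of \eqref{6.1} needs comment. Let $w$ be the midpoint of $I$, and put
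$z'=1+1/X$ and $w'=w(z')^{1/s}$. Then $w'\in I$, by \eqref{2.3}. In the
parametrisation \eqref{2.2}, the points $(w,1)$ and $(w',z')$ have the same value of
$a$, and values of $b$ that differ by $\asymp B/X$. Hence $qB\ll\rho X$, and the rest
of the argument is unchanged.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
By Lemma \ref{lemma3.2}, the number of solutions is $\ll\sum_In(I)$. The windows that
are not rich are handled by \eqref{3.2}, and the regular windows by Lemma
\ref{lemma5.2}. According to Lemma \ref{lemma5.1}, all the others are covered by Lemma
\ref{lemma6.1}. The total is $O(X^{\nu+C\eps})$, with $C$ depending only on $\eta$,
and $\eps$ may be taken as small as we wish.
\end{proof}

\section{The application to cube-full numbers}
Write $\theta_0=(5-\sqrt5)/24$. We begin by showing that few cube-full numbers in a
short interval have $bc$ large in \eqref{1.1}.

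\begin{lemma}\label{lemma7.1}
Suppose that $\theta_0<\phi\le3/25$, and put $\tau=\frac13-\phi$ and $X=(2x)^\tau$.
Then there is a number $\delta>0$ such that, uniformly in $Z>0$, the number of triples
of natural numbers with
\[
Z<a^3b^4c^5\le Z(1+1/X),\qquad a^3b^4c^5\le2x\quad\text{and}\quad bc>x^{1/10}
\]
is $O(x^{\phi-\delta})$.
\end{lemma}

\begin{proof}
It suffices to count the triples with $A\le a<2A$, $B\le b<2B$ and $C\le c<2C$, where
$A$, $B$ and $C$ are powers of $2$, since there are $O(\log^3x)$ such boxes. We may
suppose that $A^3B^4C^5\le2x$ and $BC\gg x^{1/10}$. Let $(2x)^\alpha$, $(2x)^\beta$
and $(2x)^\gamma$ be the numbers $A$, $B$ and $C$ arranged so that
$\alpha\ge\beta\ge\gamma\ge0$. By the rearrangement inequality,
\begin{equation}\label{7.1}
3\alpha+4\beta+5\gamma\le1 .
\end{equation}
Note also that $16/75\le\tau<2/9$.

Suppose first that $\beta+\gamma\le1/9$. When the two smaller variables are fixed,
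the largest is confined to an interval of length $O(x^\alpha/X)$. Since
$(ABC)^3\le2x/(BC)$, the number of triples is
\[
\ll ABC/X+x^{\beta+\gamma}\ll x^{\phi-1/30}+x^{1/9}.
\]
This is acceptable, because $1/9<\theta_0$.

Suppose instead that $\beta+\gamma>1/9$. Then $1/18<\beta\le\alpha<5/27$, so that
$\alpha/\tau$ and $\beta/\tau$ lie in $[\frac1{10},\frac9{10}]$. Fix the smallest
variable, and apply Theorem \ref{theorem1.3} to the other two, observing that $3$, $4$
and $5$ are coprime in pairs. The number of triples is $O(x^{F+\eps})$ for each
$\eps>0$, where $F$ is the largest of
\[
F_1=\gamma+\frac{\alpha\beta}{\tau},\qquad
F_2=\gamma+\beta-\frac{(\tau-\alpha)^2}{\alpha},\qquad
F_3=\gamma+\alpha-\frac{(\tau-\beta)^2}{\beta}.
\]

From \eqref{7.1} we have $\beta+\gamma\le(1-3\alpha)/4$ and
$\alpha+\gamma\le(1-4\beta)/3$. The arithmetic-geometric mean inequality therefore
gives
\begin{align*}
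F_2&\le\tfrac14+2\tau-\tfrac74\alpha-\tau^2/\alpha
\le\tfrac14-(\sqrt7-2)\tau<0.113,\\
F_3&\le\tfrac13+2\tau-\tfrac73\beta-\tau^2/\beta
\le\tfrac13-\bigl(2\sqrt{7/3}-2\bigr)\tau<0.109 .
\end{align*}
Both bounds are smaller than $\theta_0$.

In order to estimate $F_1$, write $\gamma=\frac1{12}-t$ and $\beta=\frac1{12}+u$.
Then $0\le t\le\frac1{12}$ and $u\ge-t$, and \eqref{7.1} gives
$\alpha\le\frac1{12}+\frac13(5t-4u)$. Hence
\[
\alpha\beta-\frac1{144}\le\frac{5t-u}{36}+\frac{u(5t-4u)}3 .
\]
When $u\le0$, the right hand side is at most $t/6$. When $u\ge0$, it is at most
$5t/36+25t^2/48\le35t/192$. In either case it does not exceed $\tau t$, and so
\[
F_1\le\frac1{12}+\frac1{144\tau}.
\]
This is smaller than $\phi$ precisely when
$(\phi-\frac1{12})(\frac13-\phi)>\frac1{144}$, which is to say when
$5-\sqrt5<24\phi<5+\sqrt5$. Thus $F$ is bounded above by a number smaller than $\phi$
that does not depend on the box, and the lemma follows.
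\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
Put $y=x^{2/3+\theta}$, and recall the representation \eqref{1.1}. The cube-full
numbers in $(x,x+y]$ with $bc\le x^{1/10}$ number
\[
\sum_{bc\le x^{1/10}}\mu^2(bc)
\biggl(\frac{(x+y)^{1/3}-x^{1/3}}{b^{4/3}c^{5/3}}+O(1)\biggr).
\]
Here $(x+y)^{1/3}-x^{1/3}=\frac13x^\theta(1+O(x^{\theta-1/3}))$. The terms with
$bc>x^{1/10}$ contribute $O(x^{-1/30}\log x)$ to the series defining $\mathfrak C$,
and the error terms $O(1)$ sum to $O(x^{1/10}\log x)$. The displayed sum is therefore
$\frac13\mathfrak C x^\theta+O(x^{\theta-\delta})$ for some $\delta>0$.

Next take $\phi=\min\{\theta,3/25\}$, and define $X$ as in Lemma \ref{lemma7.1}. The
interval $(x,x+y]$ lies below $2x$, and it is covered by
$O(1+yX/x)=O(x^{\theta-\phi})$ intervals of the shape $(Z,Z(1+1/X)]$. By that lemma,
it contains $O(x^{\theta-\delta})$ cube-full numbers with $bc>x^{1/10}$, for some
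$\delta>0$. The theorem follows on adding the two contributions.
\end{proof}

\end{document}
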